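\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{}[thm]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\newcommand{\del}{\backslash}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}_2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\dY}{$\Delta$\nobreakdash-$Y$}

\begin{document}
\title{Excluded minors are one element from fragile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an excluded minor $M$ for representability over a partial field $\PP$ has a minor $N$ that is a non-binary $3$-connected strong stabilizer. Brettell, Clark, Oxley, Semple and Whittle showed that if $M$ is large, then, up to \dY\ exchange, it is two elements away from an $N$-fragile matroid. We show that one element suffices and that no exchange is needed: if $|E(M)|>|E(N)|+4\sqrt{|E(N)|}+5$, then $M\del e$ or $M/e$ is $3$-connected and $N$-fragile for some element~$e$. We also show that the fragile outcome cannot be replaced by any bound on the size of $M$.
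\end{abstract}

\maketitle

\section{Introduction}

The excluded minors for the quaternary~\cite{GGK}, near-regular~\cite{HMZ} and $2$-regular~\cite{BOSW3} matroids were all found by first bounding their size. Each argument works over a partial field $\PP$ and uses a \emph{strong stabilizer}: a matroid $N$ whose representations correspond bijectively to those of any $3$-connected $\PP$-representable matroid containing it as a minor. The difficulty is concentrated in the \emph{$N$-fragile} matroids, those with an $N$-minor in which no element can be both deleted and contracted while keeping such a minor.

Mayhew, Whittle and van Zwam~\cite{MWZ} related the size of excluded minors to the branch width of fragile matroids. Brettell, Clark, Oxley, Semple and Whittle~\cite[Theorem~1.1]{BCOSW} then proved that an excluded minor $M$ with a non-binary strong stabilizer $N$ as a minor is itself nearly fragile. After \dY\ exchanges and possibly dualising, either $|E(M)|\le |E(N)|+9$, or $r(M)\le r(N)+7$, or $M\del a,b$ is $3$-connected and $N$-fragile for some pair $\{a,b\}$. A sequel~\cite{BOSW2} points out that the exchanges and the lack of choice in the pair limit the use of this theorem, and works around these limits by finding $N$-essential elements. All of these results remove two elements from $M$. We prove that one is enough.

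\begin{thm}\label{one}
Let $M$ be an excluded minor for representability over a partial field $\PP$, and let $N$ be a minor of $M$ that is a non-binary $3$-connected strong $\PP$-stabilizer. Then either
\begin{itemize}
\item[(i)] $|E(M)|\le |E(N)|+4\sqrt{|E(N)|}+5$; or
\item[(ii)] $M$ has an element $e$ such that $M\del e$ or $M/e$ is $3$-connected and $N$-fragile.
\end{itemize}
\end{thm}

The full result, Theorem~\ref{main1}, says more. It applies to sets of stabilizers, such as $\{U_{2,5},U_{3,5}\}$. When $|E(N)|\le 9$, it replaces (i) by $|E(M)|\le|E(N)|+13$. When $|E(M)|\ge 3|E(N)|+7$, all but at most two of the deletions and contractions leading to a given $N$-minor individually leave a fragile matroid. And whenever $|E(M)|\ge|E(N)|+14$, every matroid $M\del a,b$ or $M/a,b$ with an $N$-minor is $N$-fragile, with no assumption on its connectivity. For comparison, the rank outcome in \cite[Theorem~1.1]{BCOSW} holds automatically for $M$ or $M^*$ when $|E(M)|\le|E(N)|+15$.

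The aim set out in \cite{BCOSW} is a bound on $|E(M)|$, so one would most like to remove the fragile outcome altogether. Our second theorem shows that this is impossible, even if the bound may depend on both $\PP$ and $N$.

\begin{thm}\label{two}
There is a partial field $\PP$, with a non-binary $3$-connected strong stabilizer $N$ on $20$ elements, such that infinitely many excluded minors for $\PP$-representability have an $N$-minor.
\end{thm}

This partial field contains an infinite field, so Theorem~\ref{two} is no obstacle to a bound for, say, the dyadic matroids. We leave two questions open: whether the square-root term in Theorem~\ref{one} can be replaced by a constant, and whether $M$ itself is $N$-fragile once it is large enough relative to $N$.

\section{Preliminaries and the main theorems}

Undefined terminology follows Oxley~\cite{Oxley}.

\subsection*{Connectivity}
We write $\lambda_K(X)=r(X)+r(E(K)-X)-r(K)$, and $\kappa_K(U,W)$ for the minimum of $\lambda_K(X)$ over $U\subseteq X\subseteq E(K)-W$.

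\begin{lemma}\label{triad}
If $\{u,x,y\}$ is an independent triad of $K$, and $K\del u/x$ is $3$-connected with at least four elements, then $K$ is $3$-connected.
\end{lemma}
\begin{proof}
The matroid $K\del u$ is connected, and its only $2$-separation has the series pair $\{x,y\}$ as a side. The element $u$ is not a coloop and is spanned by neither side.
\end{proof}

We use the following form of Tutte's Linking Theorem.

\begin{thm}[{\cite[Theorem~4.2]{GGW}}]\label{link}
If $U$ and $W$ are disjoint sets in a matroid $K$, then $K$ has a minor $L$ on $U\cup W$ with $\lambda_L(U)=\kappa_K(U,W)$, $L|U=K|U$ and $L|W=K|W$.
\end{thm}

For a basis $B$ of $M$, let $M_B[V]$ be the minor on $V$ obtained by contracting $B-V$ and deleting the other elements outside $V$. For disjoint sets $U$ and $W$, let $\lambda_B(U,W)$ be the connectivity of $U$ in $M_B[U\cup W]$. Thus
\[
\lambda_B(U,W)=r((B-W)\cup U)-|B-W|+r((B-U)\cup W)-|B-U|.
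\]
This function is non-decreasing in each argument, and submodularity of the rank function gives
\begin{equation}\label{bisub}
\lambda_B(U,W)+\lambda_B(U',W')\ge\lambda_B(U\cap U',W\cup W')+\lambda_B(U\cup U',W\cap W').
\end{equation}
In particular, $\lambda_B(U,W)$ is submodular in $W$.

\subsection*{Retaining an $N$-minor}
Let $\cN$ be a set of $3$-connected matroids, each with at least four elements. An element $e$ of $K$ is \emph{$\cN$-deletable} if $K\del e$ has an $\cN$-minor, \emph{$\cN$-contractible} if $K/e$ has one, and \emph{$\cN$-flexible} if both do. We call $K$ \emph{$\cN$-fragile} if it has an $\cN$-minor but no $\cN$-flexible element. We write $N$ for $\{N\}$.

An \emph{$\cN$-labelling} of $K$ is a pair $(C,D)$ of disjoint sets, with $C$ independent and $D$ coindependent, such that $K/C\del D$ is isomorphic to a member of $\cN$. Its \emph{moves} are the operations $/c$ for $c\in C$ and $\del d$ for $d\in D$. Two moves are \emph{alike} if both are deletions or both are contractions.

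\begin{lemma}\label{flex}\leavevmode
\begin{itemize}
\item[(i)] An $\cN$-fragile matroid is $3$-connected up to series and parallel classes.
\item[(ii)] If $K$ is $3$-connected, $c$ is $N$-contractible, and $\si(K/c)$ is not $3$-connected, then $c$ is spanned by the $N$-flexible elements of $K$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is \cite[Proposition~4.4]{MWZ}. For (ii), take a vertical $3$-separation $(X,c,Y)$ with $|X\cap E(N)|\le1$ and $Y\cup c$ closed. Then $c\in\cl(X)$. By \cite[Lemma~4.5]{BS}, at most one element $x$ of $X$ is not $N$-flexible, and $c\in\cl(X-x)$ if there is one.
\end{proof}

\begin{lemma}\label{count}
Let $(C,D)$ be an $\cN$-labelling of $K$.
\begin{itemize}
\item[(i)] The elements of a triad contained in $\cl^*(D)$ are $\cN$-flexible.
\item[(ii)] The number of elements of $D$ that lie in a triad not contained in $\cl^*(D)$ is at most the number of elements of $C-\cl^*(D)$ that lie in a triad.
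\end{itemize}
\end{lemma}
\begin{proof}
The elements of $\cl^*(D)-D$ are coloops of $K\del D$, so they lie in $C$, and $K\del\cl^*(D)$ has an $\cN$-minor. An element $e$ of a triad in $\cl^*(D)$ is a coloop of $K\del(\cl^*(D)-e)$. This gives (i).

For each $d$ counted in (ii), choose such a triad $T_d$. Then $T_d-d$ avoids $\cl^*(D)$ and is a series pair of $K\del D$. Let $D'$ be the set of those $d$ for which this pair lies in a given series class, and let $S$ be the union of their pairs. For $s\in S$, the set $D'\cup s$ is coindependent and contained in $\cl^*(S)$, so $|D'|\le|S|-1$. Since $K/C\del D$ is cosimple, $|S|-1\le|S\cap C|$. Summing over the series classes gives (ii).
\end{proof}

\subsection*{Representation theory}
A \emph{partial field} $\PP=(R,G)$ consists of a commutative ring $R$ and a group $G$ of units of $R$ that contains $-1$. Let $K$ be a rank-$r$ matroid. A \emph{candidate} for $K$ is an $r\times E(K)$ matrix $A$ over $R$ such that $\det A[B]\in G$ for some basis $B$ of $K$. Here $A[B]$ is the submatrix with columns $B$, and $A[B]^{-1}A$ is the \emph{standard form} of $A$ at $B$. An $r$-element set $Z$ is \emph{faulty} if it is a basis and $\det A[Z]\notin G$, or it is dependent and $\det A[Z]\ne0$. A \emph{representation} is a candidate with no faulty set.

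Two candidates are \emph{equivalent} if they differ by scaling columns by elements of $G$ and multiplying on the left by a matrix with determinant in $G$. Equivalent candidates have the same faulty sets. Passing from $[I\,|\,A']$ to $[-A'^{T}\,|\,I]$ gives a candidate for $K^*$ and complements the faulty sets, so we may dualise freely.

Let $L=K/C\del D$, and suppose that $\det A[B]\in G$ for a basis $B$ with $C\subseteq B\subseteq E(K)-D$. Removing the rows $C$ and the columns $C\cup D$ from the standard form at $B$ gives the candidate $A_L$ that $A$ \emph{induces} on $L$. It is well defined up to equivalence, and its faulty sets correspond to those of $A$ that contain $C$ and avoid $D$.

A $3$-connected $\PP$-representable matroid $N$ is a \emph{strong $\PP$-stabilizer} if, for every $N$-labelling $(C,D)$ of a $3$-connected $\PP$-representable matroid $K$, each representation of $K/C\del D$ is induced by exactly one representation of $K$, up to equivalence. Every such $K$ is then a strong $\PP$-stabilizer too, and so is $N^*$.

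As in \cite{GGK}, a matroid is \emph{stable} if it is not a $2$-sum of two non-binary matroids; we also require it to be connected.

\begin{lemma}[{\cite[Propositions~3.1 and~3.2]{HMZ}}]\label{stable}
Let $N$ be a non-binary strong $\PP$-stabilizer, and let $(C,D)$ be an $N$-labelling of a stable $\PP$-representable matroid $K$. Then each representation of $K/C\del D$ is induced by exactly one representation of $K$, up to equivalence.
\end{lemma}

\subsection*{Certifying non-representability}
From here to the end of Section~\ref{secmain}, $M$ is an excluded minor for $\PP$-representability, and $N$ is a minor of $M$ that is a non-binary strong $\PP$-stabilizer. In particular, $M$ is $3$-connected.

A candidate for $M$ is \emph{valid at $\del e$} if every faulty set contains $e$, and \emph{valid at $/e$} if no faulty set contains $e$. As $M$ is not representable, no candidate is valid at both. The next two lemmas are the companion-matrix argument of \cite{GGK,MWZ}, in the form that we need.

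\begin{lemma}\label{glue}\leavevmode
\begin{itemize}
\item[(i)] Suppose that two equivalent representations of $K$, in standard form at a basis avoiding $b$, agree outside column $b$. If $K\del b$ is connected, then their columns $b$ differ by a factor in $G$.
\item[(ii)] Suppose that $\{a,b\}$ is coindependent in $K$ and that $K\del a,b$ is connected. Representations of $K\del a$ and $K\del b$ that induce equivalent representations of $K\del a,b$ are both induced by a candidate for $K$, which is unique up to equivalence.
\end{itemize}
\end{lemma}
\begin{proof}
A scaling of rows and columns that fixes a standard-form representation of a connected matroid multiplies all rows by the same factor. This gives (i). For (ii), use standard forms at a basis avoiding $\{a,b\}$. The two representations can be scaled to agree on their common columns, which gives existence. Any two such candidates can be scaled to agree outside column $b$, and then (i) applies to $K\del a$.
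\end{proof}

\begin{lemma}\label{transfer}
Let $A$ be a candidate for $M$ that is valid at two moves $\del a$ and $\del b$ of an $N$-labelling. Let $L$ be obtained from $M$ by performing one or more other moves of this labelling. If $L$, $L\del a$ and $L\del b$ are stable and $L\del a,b$ is connected, then $A_L$ represents $L$.
\end{lemma}
\begin{proof}
The proper minor $L$ is representable. By Lemma~\ref{stable}, it has a representation $A'$ that agrees with $A$ on $N$, and hence on $L\del a$ and on $L\del b$. By Lemma~\ref{glue}(ii), $A'$ is equivalent to $A_L$.
\end{proof}

\subsection*{Deletion pairs}
A \emph{deletion pair} for $N$ is a pair $\{a,b\}$ such that $M\del a,b$ is $3$-connected and has an $N$-minor. We rely on three earlier results. The first is that $M$ has no $4$-element fan \cite[Corollary~2.11]{BOSW2}. The second combines \cite[Corollary~7.3]{BCOSW} with the fact that \dY\ exchange preserves excluded minors~\cite{OSV}.

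\begin{thm}\label{pair}
If $|E(M)|\ge|E(N)|+10$, then some excluded minor for $\PP$-representability with $|E(M)|$ elements has a deletion pair for $N$ or for $N^*$.
\end{thm}

The third is part of \cite[Theorem~6.7]{BCOSW}. The faulty set below is $B\triangle\{x,y,a,b\}$ in the notation used there.

\begin{thm}\label{gadget}
Suppose that $|E(M)|\ge|E(N)|+10$, that $\{a,b\}$ is a deletion pair for $N$, and that $M'=M\del a,b$ is not $N$-fragile. Then, up to swapping $a$ and $b$, there are elements $u,x,y$ of $M'$ such that
\begin{itemize}
\item[(i)] some candidate for $M$ is valid at $\del a$ and $\del b$ and has a faulty set avoiding $u$;
\item[(ii)] $\co(M'\del u)$ is $3$-connected with an $N$-minor, and $\{u,x,y\}$ is the only triad of $M'$ that contains $u$;
\item[(iii)] $\{x,y,u,a,b\}$ is a cocircuit and $\{b,x,y\}$ is a triangle of $M$; and
\item[(iv)] the $N$-flexible elements of $M'$ lie in a set $\Phi$ that is $\{u,x,y\}$, a fan $(z,u,x,y)$, or a fan $(w,z,x,u,y)$ of $M'$.
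\end{itemize}
\end{thm}

\subsection*{The main theorems}
Our first main theorem implies Theorem~\ref{one}.

\begin{thm}\label{main1}
Let $M$ be an excluded minor for $\PP$-representability, and let $\cN$ be a non-empty set of minors of $M$ that are non-binary strong $\PP$-stabilizers. Let $s$ be the largest size of a member of $\cN$, let $g=|E(M)|-s$, and suppose that $g\ge14$.
\begin{itemize}
\item[(i)] For all distinct $a$ and $b$, neither $M\del a,b$ nor $M/a,b$ has an $\cN$-flexible element.
\item[(ii)] If $g(3g-20)>32s$, then $M\del e$ or $M/e$ is $3$-connected and $\cN$-fragile for some element $e$.
\item[(iii)] If $|E(M)|\ge3s+7$ and $(C,D)$ is an $\cN$-labelling of $M$, then $M\del d$ is $\cN$-fragile for all but at most one $d\in D$, and $M/c$ is $\cN$-fragile for all but at most one $c\in C$. Moreover, $|C|,|D|\ge2$.
\item[(iv)] Either $M$ is $\cN$-fragile, or all but at most $2s+2$ of its elements are $\cN$-flexible.
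\end{itemize}
\end{thm}

Let $\FF$ be the subfield of $\mathbb C$ generated by the roots of unity of odd order. Then $i\notin\FF$. Let $\PP_0=(\FF(i),G_0)$, where
\[
G_0=\FF^\times\cup i\FF^\times\cup(1+i)\FF^\times\cup(1-i)\FF^\times .
\]
Our second main theorem implies Theorem~\ref{two}.

\begin{thm}\label{main2}
There is a non-binary strong $\PP_0$-stabilizer $N$ on $20$ elements such that, for every even $m\ge12$, some excluded minor for $\PP_0$-representability has $2m$ elements and an $N$-minor.
\end{thm}

In Section~\ref{secfan}, we rule out the structure in Theorem~\ref{gadget} when $|E(M)|\ge|E(N)|+14$. In Section~\ref{secstable}, we deduce that every matroid between $N$ and $M$ in the minor order is stable. This lets us compare the candidates arising from different labellings, and Theorem~\ref{main1} follows by counting in Section~\ref{secmain}. Section~\ref{sectorus} constructs the excluded minors for Theorem~\ref{main2}, and Section~\ref{secstab} verifies the stabilizer.

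\section{Flexible fans}\label{secfan}

If $M$ is large, then an element can be removed far from the fan in Theorem~\ref{gadget}. We show that the resulting minor leaves no room for the faulty set.

\begin{prop}\label{nofan}
If $|E(M)|\ge|E(N)|+14$ and $\{a,b\}$ is a deletion pair for $N$, then $M\del a,b$ is $N$-fragile.
\end{prop}
\begin{proof}
Suppose not. Take $u,x,y,\Phi$ and a candidate $A$ as in Theorem~\ref{gadget}. By part (ii) of that theorem, $K=M\del a,b,u/x$ is $3$-connected and has an $N$-minor.

\begin{claim}\label{nominor}
Let $C_1$ be independent and $D_1$ coindependent in $K$, with $C_1$ skew to $\{u,x,y,a\}$ in $M$. If $K_1=K/C_1\del D_1$ is $3$-connected, contains $y$, and has an $N$-minor, then $K_1=K$.
\end{claim}
\begin{subproof}
Suppose that $K_1\ne K$, and let $L=M/C_1\del D_1$. Fix an $N$-labelling of $K_1$ and extend it to $M$. The matroid $L\del a,b,u$ has the same rank as $L$, and is obtained from $K_1$ by adding $x$ in series with $y$. Hence $\{x,y,u,a,b\}$ is still a cocircuit of $L$. Thus $\{u,x,y\}$ is an independent triad of $L\del a,b$, which is therefore $3$-connected by Lemma~\ref{triad}. Now $L$, $L\del a$ and $L\del b$ are loopless and have $3$-connected simplifications, so they are stable. By Lemma~\ref{transfer}, $A_L$ represents $L$.

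Put $A$ in standard form at a basis that contains $C_1\cup\{x,y\}$ and avoids $D_1\cup\{a,b,u\}$. Column $b$ is zero outside rows $x$ and $y$.

Suppose that $a\in\cl_M(\{x,y\})$. Then column $a$ is also zero outside these rows. Let $\delta$ be the determinant on rows $x,y$ and columns $a,b$. As $\{a,b\}$ is independent in $L$, we have $\delta\in G$. A faulty set $Z$ contains $\{a,b\}$. It avoids $\{x,y\}$, since otherwise it is dependent with determinant zero. Now $Z'=Z\triangle\{a,b,x,y\}$ has the same span as $Z$, and $\det A[Z]=\pm\delta\det A[Z']$. So $Z'$ is faulty; a contradiction.

Therefore $\{a,x,y\}$ is an independent triad of both $M\del b,u$ and $L\del b,u$. These matroids are $3$-connected by Lemma~\ref{triad}, so $M\del u$ and $L\del u$ are stable. By Lemma~\ref{stable}, some representation $A'$ of $M\del u$ agrees with $A$ on $N$, and hence on $M\del b,u$ and on $L\del u$. Put $A'$ in standard form at the same basis, scaled to equal $A$ on the columns of $M\del b,u$. By Lemma~\ref{glue}(i) for $L\del u$, the two columns $b$ differ by a factor in $G$ on rows $x$ and $y$. Both are zero elsewhere. So $A$ is valid at $\del u$; a contradiction.
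\end{subproof}

The $N$-flexible elements of $K$ lie in $W=\Phi-\{u,x\}$. If $|\Phi|\le4$, then $r_M(\Phi)=3$ and $|W|\le2$. If $|\Phi|=5$, then $r_M(\Phi)\le4$, and $W=\{w,z,y\}$ is a triad of $K$, because $\{w,z,x\}$ is a triad of $M\del a,b$ and $x$ is in series with $y$ in $M\del a,b,u$. Let $(C,D)$ be an $N$-labelling of $K$, so $|C|+|D|\ge10$.

Suppose that $c\in C-\cl_M(\Phi\cup a)$. Then $c\notin\cl_K(W)$, so $\si(K/c)$ is $3$-connected by Lemma~\ref{flex}(ii). We may choose this simplification to contain $y$, contradicting \ref{nominor}. So the independent set $C\cup x$ lies in $\cl_M(\Phi\cup a)$, and $|C|\le r_M(\Phi)\le4$.

Now let $d\in D-\cl^*_K(W)$. By the dual of Lemma~\ref{flex}(ii), $\co(K\del d)$ is $3$-connected. By \ref{nominor}, $K\del d$ is not, so $d$ lies in a triad. As $d$ is not $N$-flexible, Lemma~\ref{count} gives
\[
10\le|C|+|D|\le|C|+|C-\cl^*_K(D)|+|D\cap\cl^*_K(W)|\le4+4+2 .
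\]
Equality holds throughout. Hence $W$ is a triad, $D$ is coclosed, and $D$ cospans $W$. Then $W\subseteq D$, although $D$ is coindependent; a contradiction.
\end{proof}

\section{Unstable minors}\label{secstable}

We next show that an unstable minor can be detected in a small $3$-connected minor. That minor is a strong stabilizer in its own right, so we can choose a deletion pair that preserves it.

A \emph{seed} is a minor $N'\oplus_2J$ of $M$, with basepoint $p$, where $N'$ is $3$-connected and one of the following holds:
\begin{itemize}
\item[(a)] $N'\cong N$, and $J$ is connected with four elements and rank two;
\item[(b)] $N'\del p\cong N$ and $J\cong U_{2,3}$; or
\item[(c)] $N'/p\cong N$ and $J\cong U_{1,3}$.
\end{itemize}
The dual of a seed is a seed for $M^*$ and $N^*$.

\begin{lemma}\label{seed}
If some unstable minor of $M$ has an $N$-minor, then $M$ has a seed.
\end{lemma}
\begin{proof}
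Suppose that the unstable minor is connected. Then it is $K_1\oplus_2K_2$, where $K_1$ has an $N$-minor and $K_2$ is connected and non-binary. By a theorem of Bixby (see \cite{Oxley}), $K_2$ has a $U_{2,4}$-minor using the basepoint. If the $N$-minor of $K_1$ also uses the basepoint, then $N\oplus_2U_{2,4}$ is a seed. Otherwise, as in the disconnected case, $M$ has $N\oplus U_{0,1}$ or $N\oplus U_{1,1}$ as a minor.

Choose a basis $B$ displaying this minor. The fundamental graph of $B$ is connected and has a vertex at distance at least two from $E(N)$. So it has a vertex $v$ at distance exactly two, reached through a vertex $u$, say. By duality, we may assume that $v\in B$. Then $\{u,v\}$ is a series pair of $S=M_B[E(N)\cup\{u,v\}]$, and $S/v$ is an extension of $N$ by the non-loop $u$. If $S/v$ is $3$-connected, then $S$ satisfies (b). If not, then $u$ is parallel in $S/v$ to an element of $N$, and $S$ satisfies (a).
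\end{proof}

The next proof adapts the blocking-sequence method of \cite{GGK}.

\begin{lemma}\label{small}
If $M$ has a seed, then it has a $3$-connected minor with at most $|E(N)|+4$ elements that has an $N$-flexible element.
\end{lemma}
\begin{proof}
Let the seed be $N'\oplus_2J=M_B[X_0\cup Y]$, where $X_0=E(J)-p$ and $Y=E(N')-p$. In cases (b) and (c), let $O=X_0$. In case (a), let $O$ be any $2$-element subset of $X_0$ if $J\cong U_{2,4}$; otherwise $E(J)$ is the union of a parallel pair and a series pair, and we let $O$ be the one that avoids $p$. So, in case (a), $O$ lies in both a circuit and a cocircuit of $J$ that avoid $p$.

Choose $X\supseteq X_0$ maximal with $\lambda_B(X,Y)=1$, and let $V=X\cup Y$.

\begin{claim}\label{block}
There is an element $y\notin V$ such that $\kappa_{M_B[V\cup y]}(O,Y)\ge2$.
\end{claim}
\begin{subproof}
The seed is connected, so $\lambda_B(U,V-U)\ge1$ whenever $O\subseteq U\subseteq X$. Let $X'$ be a minimal such set $U$ for which equality holds. As $M$ is $3$-connected, submodularity gives an element $y\notin V$ with $\lambda_B(X',(V-X')\cup y)\ge2$.

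Suppose that $(U,W)$ is a partition of $V\cup y$ with $O\subseteq U$, $Y\subseteq W$ and $\lambda_B(U,W)\le1$. If $y\in U$, then \eqref{bisub} for $(U,W)$ and $(X,Y)$ gives $\lambda_B(X\cup y,Y)\le1$, contradicting the choice of $X$. So $y\in W$. Now \eqref{bisub} for $(U,W)$ and $(X',V-X')$ gives
\[
\lambda_B\bigl(U\cap X',(V-(U\cap X'))\cup y\bigr)\le1 .
\]
By minimality, $U\cap X'=X'$, contradicting the choice of $y$.
\end{subproof}

By duality, we may assume that $y\notin B$. Let $K=M_B[V\cup y]$. Then $K\del y=N'\oplus_2J_1$, where $J_1$ is a matroid on $X\cup p$ with $J$ as a minor. Choose a circuit $Q$ of $J_1$ that contains $O$, such that $p\in Q$ in case (b) and $p\notin Q$ otherwise. Let $Q'=Q-p$. By \ref{block}, and as $\lambda_K(X)\le2$, we have $\kappa_K(Q',Y)=2$.

By Theorem~\ref{link}, there is a minor $L=K/C\del D$ on $Q'\cup Y$ with $\lambda_L(Q')=2$ and with $C$ skew to $Q'$. Since $\lambda_{K\del y}(X)=1$, we have $y\in C$. By skewness, $Q$ is a circuit of $J_2=J_1/(C-y)\del D$. If $r_L(Q')\ge3$, then some element of $Q'$ is outside $\cl_L(Y)$, and moving it from $Q$ into $C$ preserves these properties. So we may assume that $r_L(Q')=2$, which means that $Q$ is a triangle of $J_2$.

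Let $L^+=K/(C-y)\del D$. Both $Q'$ and $Y$ have connectivity at least two in $L^+$, and at most one in $L^+\del y$. So the latter connectivity is exactly one, $y$ is spanned by neither $Q'$ nor $Y$ in $L^+$, and $L^+\del y=N'\oplus_2J_2$, where $J_2$ has rank two.

The matroid $J_2$ has a triangle $\{p,x_1,x_2\}$. By Lemma~\ref{triad}, the restriction of $L^+$ to $Y\cup\{x_1,x_2,y\}$ is $3$-connected. In case (b), this restriction is $L^+$. Otherwise there is one more element, which forms a triangle with $x_1$ and $x_2$. It is not parallel to $y$, and, as $N'$ is simple, it is not parallel to an element of $Y$. So $L^+$ is $3$-connected, and it has at most $|E(N')|+3\le|E(N)|+4$ elements.

Finally, $L^+/x_1$ has an $N'$-minor. The matroid $L^+\del x_1$ has $N'\del p\cong N$ as a minor in case (b), and has an $N'$-minor otherwise. So $x_1$ is $N$-flexible.
\end{proof}

\begin{prop}\label{allstable}
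If $|E(M)|\ge|E(N)|+14$, then every minor of $M$ with an $N$-minor is stable.
\end{prop}
\begin{proof}
Suppose not, and let $N^+$ be the minor given by Lemmas~\ref{seed} and~\ref{small}. Then $|E(M)|\ge|E(N^+)|+10$, and $N^+$ is a non-binary strong $\PP$-stabilizer. By Theorem~\ref{pair}, up to replacing $N$ and $N^+$ by their duals, an excluded minor $M_1$ with $|E(M)|$ elements has a deletion pair $\{a,b\}$ for $N^+$. This is also a deletion pair for $N$. Since $N^+$ has an $N$-flexible element, so does $M_1\del a,b$, contradicting Proposition~\ref{nofan}.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{secmain}

In this section we assume the hypotheses of Theorem~\ref{main1}, and a labelling is an $\cN$-labelling of $M$. By Proposition~\ref{allstable}, every minor of $M$ with an $\cN$-minor is stable. In particular, no such minor has a loop or a coloop, so any set of deletions and contractions that leaves an $\cN$-minor extends to a labelling. We write $N_\Lambda$ for the minor produced by a labelling $\Lambda$. A candidate \emph{fits} $\Lambda$ if it is valid at every move of $\Lambda$.

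\begin{lemma}\label{fits}
Let $\Lambda$ be a labelling.
\begin{itemize}
\item[(i)] A candidate that is valid at two alike moves of $\Lambda$ fits $\Lambda$.
\item[(ii)] Each representation of $N_\Lambda$ is induced by exactly one candidate that fits $\Lambda$, up to equivalence.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{transfer} and its dual. For (ii), we may assume by duality that $\Lambda$ has moves $\del a$ and $\del b$. By Lemma~\ref{stable}, the representation extends uniquely to each of $M\del a$, $M\del b$ and $M\del a,b$. Now apply Lemma~\ref{glue}(ii) and part (i).
\end{proof}

Call a move of a labelling \emph{exceptional} if performing it alone on $M$ does not give an $\cN$-fragile matroid. The next lemma is the key step. Each exceptional move yields a new labelling, and these labellings are almost disjoint.

\begin{lemma}\label{exceptional}
If a labelling has $t$ exceptional moves that are all alike, then
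\[
(t+1)(g-t)\le2|E(M)| .
\]
\end{lemma}
\begin{proof}
By duality, we may assume that the labelling $\Lambda_0$ has exceptional moves $\del d_1,\dots,\del d_t$. Let $A_0$ fit $\Lambda_0$. For each $j$, the matroid $M\del d_j$ has an $\cN$-flexible element $e$, and $A_0$ is not valid at both $\del e$ and $/e$. So $\del d_j$ is a move of a labelling $\Lambda_j$ that $A_0$ does not fit.

\begin{claim}\label{disjoint}
No two of $\Lambda_0,\dots,\Lambda_t$ have two alike moves in common.
\end{claim}
\begin{subproof}
For $\Lambda_0$ and $\Lambda_j$, this follows from Lemma~\ref{fits}(i). Suppose that $\Lambda_j$ and $\Lambda_k$ share two alike moves, where $1\le j<k$. As $A_0$ is valid at $\del d_j$, it induces a representation of $N_{\Lambda_j}$. Let $A$ be a candidate that fits $\Lambda_j$ and induces the same representation. By Lemma~\ref{stable}, $A$ and $A_0$ induce equivalent representations of $M\del d_j$, and hence of $N_{\Lambda_0}$.

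By Lemma~\ref{fits}(i), $A$ also fits $\Lambda_k$. So $A$ is valid at both $\del d_j$ and $\del d_k$, and therefore fits $\Lambda_0$. By Lemma~\ref{fits}(ii), $A$ is equivalent to $A_0$. But then $A_0$ fits $\Lambda_j$; a contradiction.
\end{subproof}

Each of the $t+1$ labellings has at least $g$ moves. By \ref{disjoint}, any two share at most two moves. So together they use at least $(t+1)g-2\binom{t+1}{2}$ of the $2|E(M)|$ possible moves.
\end{proof}

Call a move \emph{clean} if it deletes an element that is in no triad of $M$, or contracts an element that is in no triangle of $M$.

\begin{lemma}\label{clean}
At least half of the moves of any labelling $(C,D)$ are clean.
\end{lemma}
\begin{proof}
As $M\del D$ is connected, $\cl^*(D)=D$, and this set contains no triad. By Lemma~\ref{count}(ii), the number of deletions that are not clean is at most the number of elements of $C$ that lie in triads. As $M$ has no $4$-element fan, these elements lie in no triangle, so they give clean contractions. Dually, there are at least as many clean deletions as contractions that are not clean.
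\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If one labelling deletes $e$ and another contracts $e$, then no candidate fits both. By Lemma~\ref{fits}, they do not share two alike moves. This proves (i). Moreover, at least $|E(M)|-2s$ elements are removed by both labellings, and at most two of these are removed in the same way. This proves (iv).

Suppose that the conclusion of (ii) fails. By Lemma~\ref{flex}(i), every clean move of a labelling is exceptional. By Lemma~\ref{clean}, we may apply Lemma~\ref{exceptional} with $t=\lceil g/4\rceil$. Since $(t+1)(g-t)$ increases with $t$ for $t\le(g-1)/2$, we obtain
\[
\Bigl(\frac g4+1\Bigr)\frac{3g}4\le2(g+s).
\]
That is, $g(3g-20)\le32s$, which proves (ii).

If a labelling $(C,D)$ has two alike exceptional moves, then Lemma~\ref{exceptional} gives $3(g-2)\le2|E(M)|$, so $|E(M)|\le3s+6$. This proves the first part of (iii). A candidate that fits $(C,D)$ has a faulty set, which contains $D$ and avoids $C$. Hence $|D|\le r(M)\le|C|+s$, so $2|C|\ge g-s\ge s+7$. By duality, the same bound holds for $D$.
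\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Take $\cN=\{N\}$, so $s\ge4$. If $g>4\sqrt s+5$, then $g\ge14$ and $g(3g-20)>4\sqrt s\,(12\sqrt s-5)>32s$. Now apply Theorem~\ref{main1}(ii).
\end{proof}

\section{Toroidal biased graphs}\label{sectorus}

We turn to Theorem~\ref{main2}. DeVos, Funk and Pivotto~\cite{DFP} obtained minor-minimal obstructions by choosing the balanced cycles of an embedded graph, and Chen and Geelen~\cite{CG} obtained excluded minors by altering circuit-hyperplanes of a frame matroid. Our construction uses both ideas.

We recall some facts from \cite{Z2,Z4}. A \emph{biased graph} is a graph with a set of \emph{balanced} cycles such that no theta subgraph contains exactly two of them. If the graph is connected and has an unbalanced cycle, then the bases of its \emph{frame matroid} are the spanning subgraphs in which each component has exactly one cycle, and that cycle is unbalanced. Deleting an edge, or contracting a non-loop edge, has the same effect on the matroid. Given gains $\psi(uv)=\psi(vu)^{-1}$ in a field, the \emph{frame matrix} has the column $e_u-\psi(uv)e_v$ for each edge $uv$. It represents the frame matroid whose balanced cycles are those of gain~$1$.

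Let $m\ge10$ be even. The graph $\Gamma_m$ consists of a cycle $Z_0$ with vertices $0,1,\dots,m-1$ in order, together with the $m$ \emph{chords}
\[
(0,2),\ (0,4),\ (1,4),\ (2,5),\ (3,6),\quad\text{and}\quad(k,k+2)\ \text{ for }5\le k\le m-1,
\]
where vertices are read modulo $m$. An edge $(k,l)$ is directed from $k$ to $l$ and has \emph{length} $l-k$; the edges of $Z_0$ are $(k,k+1)$. An oriented cycle has \emph{class} $(w,j)$ if its signed length is $mw$ and its signed number of chords is $j$.

For a chord $e=(k,l)$, let $T_e$ be the cycle formed by $e$ and the path $l,l-1,\dots,k$. It has class $(0,1)$. These cycles and $Z_0$ form a basis of the integer cycle group. For cyclically consecutive chords $e=(k,l)$ and $f=(k',l')$ we have $k\le k'<l\le l'$, so $T_e-T_f$ is a cycle of class $(0,0)$.

The same inequalities show that the chords can be drawn without crossings across an annulus whose two boundary circles are copies of $Z_0$. Identifying these circles embeds $\Gamma_m$ in the torus, and the class of a cycle is then its homology class.

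The chords from $(3,6)$ onwards form two paths, $3,6,8,\dots,m-2,0$ and $5,7,\dots,m-1,1$. Adding the paths $0,4,5$ and $1,2,3$ gives a Hamilton cycle $Z_1$. Adding instead $0,2,5$ and $1,4,3$ gives a Hamilton cycle $Z_2$. The classes of $Z_0$, $Z_1$ and $Z_2$ are $(1,0)$, $(2,m-3)$ and $(2,m-1)$.

\begin{lemma}\label{classes}
Let $Q$ be a cycle of $\Gamma_m$ other than $Z_0$, $Z_1$ and $Z_2$, of class $(w,j)$ with $w\ge0$. Then either $w=0$ and $|j|\le1$, or $w=1$ and $1\le j\le2m/3$.
\end{lemma}
\begin{proof}
The homology class of a simple closed curve on the torus is zero or primitive. This settles the case $w=0$.

Suppose that $w=1$. Give each edge of $Z_0$ weight $1$, and each chord its length minus $3$. All weights lie in $\{-1,0,1\}$, and $Q$ has signed weight $m-3j$. So $0\le j\le2m/3$. Suppose that $j=0$. Then $Q$ is a Hamilton cycle and each of its edges contributes $1$. As $(3,6)$ has weight $0$, the cycle runs $2,3,4$, so it does not use $(0,4)$. Hence every chord of $Q$ is traversed backwards. As $j=0$, there are none, and $Q=Z_0$; a contradiction.

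Suppose that $w\ge2$. Unroll $\Gamma_m$ to a periodic graph on $\mathbb Z$. Then $Q$ lifts to $w$ disjoint paths from $-\infty$ to $+\infty$. Each of these meets each of the separating pairs $\{0,1\}$, $\{2,4\}$, $\{3,5\}$, and $\{k,k+1\}$ for $5\le k\le m-1$. So $w=2$, and each path contains exactly one vertex of each pair. Thus $Q$ is a Hamilton cycle that avoids $(k,k+1)$ for $5\le k\le m$. It therefore contains all the chords from $(3,6)$ onwards, and its other edges form two disjoint two-edge paths from $\{0,1\}$ through $\{2,4\}$ to $\{3,5\}$. Of the four possibilities, only $Z_1$ and $Z_2$ are single cycles; a contradiction.
\end{proof}

Let $\mathcal B$ consist of $Z_0$, $Z_1$, $Z_2$ and the cycles of class $(0,0)$. For non-zero $c$ and $\gamma$, there are gains in the group they generate such that a cycle of class $(w,j)$ has gain $c^w\gamma^j$. Let $\zeta_n$ be a primitive $n$th root of unity. Since $2m/3<m-3$, Lemma~\ref{classes} shows that for
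\[
(c,\gamma)=(i,-1),\qquad(1,\zeta_{m-1}),\qquad(1,\zeta_{m-3}),
\]
the cycles of gain $1$ are those in $\mathcal B-\{Z_0\}$, $\mathcal B-\{Z_1\}$ and $\mathcal B-\{Z_2\}$, respectively. Call the corresponding frame matroids $M^0_m$, $M^1_m$ and $M^2_m$.

The last two are representable over $\FF$. For the first, each non-zero subdeterminant of the frame matrix is a product of a power of $i$ and factors $2$ and $1\pm i$. So this matrix is a representation over the Gaussian partial field $\HH=(\mathbb Z[i,\frac12],\langle i,1+i\rangle)$. Hence all three matroids are $\PP_0$-representable.

Any two members of $\mathcal B$ lie in a common set $\mathcal B-\{Z_k\}$, so $(\Gamma_m,\mathcal B)$ is also a biased graph. Let $M_m$ be its frame matroid. The bases of $M^k_m$ are those of $M_m$ together with $Z_k$.

The next lemma is an instance of the correspondence between representations and gains in \cite{FPS}. We include the short proof.

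\begin{lemma}\label{rigid}
Every representation of $M_m$ or $M^0_m$ over a field is equivalent to a frame matrix in which each cycle of class $(w,j)$ has gain $c^w\gamma^j$, for some $c$ and some $\gamma\ne1$.
\end{lemma}
\begin{proof}
The triangles on $\{0,1,2\}$ and $\{5,6,7\}$ are disjoint and unbalanced. So deleting any vertex $v$ leaves a connected unbalanced graph, and the edges at $v$ form a cocircuit. Given a representation $A$, let $A'$ have, for each $v$, a row from the row space of $A$ whose support is this cocircuit. Up to column scaling, $A'$ is a frame matrix.

If all its cycles have gain $1$, then $A'$ has rank $m-1$, and the six edges of the two triangles have rank $4$ in $A'$. They then have rank at most $5$ in $A$, although they are independent. So $A'$ has rank $m$ and is equivalent to $A$, and its cycles of gain $1$ are exactly the balanced ones. As $T_e-T_f$ is balanced for consecutive chords, the cycles $T_e$ have a common gain $\gamma\ne1$. Let $c$ be the gain of $Z_0$.
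\end{proof}

\begin{prop}\label{family}
The matroid $M_m$ is an excluded minor for $\PP_0$-representability. If $m\ge12$, then it has an $M^0_{10}$-minor.
\end{prop}
\begin{proof}
A representation of $M_m$ over a field would give, in Lemma~\ref{rigid}, $c=1$ and $\gamma^{m-3}=\gamma^{m-1}=1$. As $m$ is even, $\gamma=1$; a contradiction. On the other hand, $M_m\del e=M^k_m\del e$ if $e\in Z_k$, and $M_m/e=M^k_m/e$ if $e\notin Z_k$. Every edge lies in at least one, but not all, of $Z_0$, $Z_1$ and $Z_2$. So all proper minors of $M_m$ are $\PP_0$-representable.

In $\Gamma_{m+2}$, delete $(6,7)$ and $(7,8)$, which destroys $Z_0$, and contract $(5,7)$ and $(6,8)$. The result is $\Gamma_m$. After the deletions, the two contracted chords are the only edges passing over the gap between $6$ and $7$. So a cycle of class $(w,j)$ uses them a net $w$ times, and acquires class $(w,j-w)$. Hence $M^0_m$ is a minor of both $M_{m+2}$ and $M^0_{m+2}$. The second statement follows by induction.
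\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{secstab}

It remains to show that $M^0_{10}$ is a strong $\PP_0$-stabilizer. The \emph{cross ratios} of a representation are those of the four points in each of its $U_{2,4}$-minors. We use three known results. Part (i) below is standard (see \cite[Section~2]{PZlift} and \cite[Section~2]{PZconf}), and (ii) is due to Whittle~\cite{Whittle}. Part (iii) is the Confinement Theorem of Pendavingh and van Zwam~\cite{PZconf}, applied to the diagonal of $\PP\times\PP$.

\begin{thm}\label{tools}\leavevmode
\begin{itemize}
\item[(i)] Two representations of a matroid are equivalent if their corresponding cross ratios are equal. Each representation is equivalent to one whose non-zero subdeterminants lie in the group generated by $-1$ and its cross ratios.
\item[(ii)] Two $\GF(5)$-representations of a $3$-connected matroid are equivalent if they induce equivalent representations of a $U_{2,5}$-minor.
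\item[(iii)] Let $\rho$ be a $\PP$-representation of a $3$-connected matroid $N_0$. If some $3$-connected matroid has two inequivalent $\PP$-representations that induce $\rho$ on an $N_0$-minor, then there is such a matroid with rank at most $r(N_0)+1$ and corank at most $r^*(N_0)+1$.
\end{itemize}
\end{thm}

For $p,q\in\FF$ with $q\ne0$, we have $p+qi\in G_0$ exactly when $p\in\{0,\pm q\}$. So the elements $z\notin\FF$ with $z,1-z\in G_0$ are $\pm i$, $1\pm i$ and $(1\pm i)/2$. Regard $\FF(i)$ as an affine plane over $\FF$. It follows that three non-collinear points with differences in $G_0$ can be taken to $0,1,i$, in some order, by a map $z\mapsto\alpha z+\beta$ with $\alpha\in G_0$. We call the point taken to $0$ their \emph{apex}. The cross ratios that are possible over $\HH$ are the six elements above together with $-1$, $2$ and $1/2$.

\begin{lemma}\label{gauss}
Let $A$ be a $\PP_0$-representation of a $3$-connected matroid $K$ with rank at most three and at most seven elements. If some $U_{2,5}$-minor has a cross ratio outside $\FF$, then all cross ratios of $A$ lie in $\HH$.
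\end{lemma}
\begin{proof}
We begin with rank two.

\begin{claim}\label{line}
If a rank-$2$ representation over $\PP_0$ has a cross ratio outside $\FF$, then all its cross ratios lie in $\HH$.
\end{claim}
\begin{subproof}
Put one point at infinity. The others form a non-collinear subset of $\FF(i)$ with differences in $G_0$. Within a non-collinear triple, the ratio of any two differences is in $\HH$. Every pair lies in such a triple and, by basis exchange, any two such triples are joined by a sequence of them in which consecutive triples share a pair. So all ratios of differences are in $\HH$.
\end{subproof}

We may now assume that $r(K)=3$ and that the given $U_{2,5}$ is a restriction of $K/p$. By \ref{line}, it suffices to consider $K/q$, where $q\ne p$ and all cross ratios of $K/q$ lie in $\FF$. Choose coordinates in which $p=(0,0,1)$, $q=(0,1,0)$, and each element $k$ of $W=E(K)-\cl(\{p,q\})$ is $(1,x_k,y_k)$. The points of $K/p$ are $\infty$ and the $x_k$, so the $x_k$ are non-collinear and take at least four values. The points of $K/q$ are $\infty$ and the $y_k$, so the $y_k$ are collinear. We may assume that they take at least three values.

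Call a triple in $W$ \emph{good} if its $x$-values are non-collinear and its $y$-values are distinct. The good triples are the common bases of two loopless rank-$3$ matroids on $W$. If there are none, then the Matroid Intersection Theorem gives a partition $(W_1,W_2)$ of $W$ with $x$ constant on $W_1$ and $y$ constant on $W_2$. Here $|W_1|\ge2$ and $|W_2|\ge3$, so $E(K)$ is the union of the rank-$2$ sets $W_1\cup p$ and $W_2\cup q$. This contradicts $3$-connectivity. So there is a good triple, say $\{1,2,3\}$.

Normalise any good triple so that its $x$-values are $0,1,i$ and its $y$-values are $0,1,\beta$, where $\beta\in\FF-\{0,1\}$. Its determinant $\beta-i$ is in $G_0$, so $\beta=-1$. Thus the $y$-value at the apex is the mean of the other two.

Suppose that an element $4$ of $W$ has $y_4\notin\{y_1,y_2,y_3\}$. If $x_4=x_1$, say, then $\{4,2,3\}$ is good and the last paragraph gives $y_4=y_1$. So $x_1,\dots,x_4$ are distinct, and at least three of the four triples in $\{1,2,3,4\}$ are good. But four distinct elements of a field of characteristic zero contain at most two $3$-term arithmetic progressions. Hence the $y_k$ take just three values, which are in arithmetic progression, and the cross ratios of $K/q$ are $-1$, $2$ and $1/2$.
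\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $N=M^0_{10}$. By Proposition~\ref{family}, it suffices to show that $N$ is a non-binary strong $\PP_0$-stabilizer. The excluded minor $M_{10}$ is $3$-connected, and $N$ is obtained from it by adding a basis, so $N$ is $3$-connected.

For any representation of $N$ over a field, Lemma~\ref{rigid} gives $c^2\gamma^7=c^2\gamma^9=1$ and $\gamma\ne1$. So $\gamma=-1\ne1$ and $c^2=-1$. Thus $N$ is neither binary nor ternary, and, by Theorem~\ref{tools}(i), it has exactly two inequivalent $\PP_0$-representations. Both are $\HH$-representations. They are swapped by the automorphism $i\mapsto-i$ of $\FF(i)$ over $\FF$, which preserves $G_0$. So, for each $N$-labelling of a $3$-connected $\PP_0$-representable matroid $K$, both are induced by representations of $K$.

Suppose that two inequivalent representations of $K$ induce the same representation of $N$. As $N$ is complex-representable but not ternary, it has a $U_{2,5}$- or $U_{3,5}$-minor. Dualising if necessary, we may assume the former. Let $\rho$ be the induced representation of this minor. If all its cross ratios were in $\FF$, then they would lie in $\{-1,2,1/2\}$, and $U_{2,5}$ would be ternary by Theorem~\ref{tools}(i). So $\rho$ has a cross ratio outside $\FF$.

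By Theorem~\ref{tools}(iii), a $3$-connected matroid with rank at most three and at most seven elements has inequivalent representations $A_1$ and $A_2$ that induce $\rho$. By Lemma~\ref{gauss} and Theorem~\ref{tools}(i), we may take both to be $\HH$-representations. There are two homomorphisms $\HH\to\GF(5)$, given by $i\mapsto2$ and $i\mapsto3$. By Theorem~\ref{tools}(ii), the images of $A_1$ and $A_2$ under each of them are equivalent. The nine possible cross ratios have distinct pairs of images:
\[
\begin{array}{c|ccccccccc}
&-1&2&\frac12&i&-i&1+i&1-i&\frac{1+i}2&\frac{1-i}2\\[2pt]\hline
i\mapsto2&4&2&3&2&3&3&4&4&2\\
i\mapsto3&4&2&3&3&2&4&3&2&4
\end{array}
\]
So corresponding cross ratios of $A_1$ and $A_2$ are equal, contradicting Theorem~\ref{tools}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCOSW} N.~Brettell, B.~Clark, J.~Oxley, C.~Semple, and G.~Whittle. Excluded minors are almost fragile. \emph{J. Combin. Theory Ser. B} 140 (2020), 263--322.

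\bibitem{BOSW2} N.~Brettell, J.~Oxley, C.~Semple, and G.~Whittle. Excluded minors are almost fragile II: essential elements. \emph{J. Combin. Theory Ser. B} 163 (2023), 272--307.

\bibitem{BOSW3} N.~Brettell, J.~Oxley, C.~Semple, and G.~Whittle. The excluded minors for 2- and 3-regular matroids. \emph{J. Combin. Theory Ser. B} 163 (2023), 133--218.

\bibitem{BS} N.~Brettell and C.~Semple. A splitter theorem relative to a fixed basis. \emph{Ann. Comb.} 18 (2014), 1--20.

\bibitem{CG} R.~Chen and J.~Geelen. Infinitely many excluded minors for frame matroids and for lifted-graphic matroids. \emph{J. Combin. Theory Ser. B} 133 (2018), 46--53.

\bibitem{DFP} M.~DeVos, D.~Funk, and I.~Pivotto. When does a biased graph come from a group labelling? \emph{Adv. in Appl. Math.} 61 (2014), 1--18.

\bibitem{FPS} D.~Funk, I.~Pivotto, and D.~Slilaty. Matrix representations of frame and lifted-graphic matroids correspond to gain functions. arXiv:1609.05574.

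\bibitem{GGK} J.~F. Geelen, A.~M.~H. Gerards, and A.~Kapoor. The excluded minors for $\GF(4)$-representable matroids. \emph{J. Combin. Theory Ser. B} 79 (2000), 247--299.

\bibitem{GGW} J.~Geelen, B.~Gerards, and G.~Whittle. Excluding a planar graph from $\GF(q)$-representable matroids. \emph{J. Combin. Theory Ser. B} 97 (2007), 971--998.

\bibitem{HMZ} R.~Hall, D.~Mayhew, and S.~H.~M. van Zwam. The excluded minors for near-regular matroids. \emph{European J. Combin.} 32 (2011), 802--830.

\bibitem{MWZ} D.~Mayhew, G.~Whittle, and S.~H.~M. van Zwam. Stability, fragility, and Rota's Conjecture. \emph{J. Combin. Theory Ser. B} 102 (2012), 760--783.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.

\bibitem{OSV} J.~Oxley, C.~Semple, and D.~Vertigan. Generalized $\Delta$-$Y$ exchange and $k$-regular matroids. \emph{J. Combin. Theory Ser. B} 79 (2000), 1--65.

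\bibitem{PZconf} R.~A. Pendavingh and S.~H.~M. van Zwam. Confinement of matroid representations to subsets of partial fields. \emph{J. Combin. Theory Ser. B} 100 (2010), 510--545.

\bibitem{PZlift} R.~A. Pendavingh and S.~H.~M. van Zwam. Lifts of matroid representations over partial fields. \emph{J. Combin. Theory Ser. B} 100 (2010), 36--67.

\bibitem{Whittle} G.~Whittle. Stabilizers of classes of representable matroids. \emph{J. Combin. Theory Ser. B} 77 (1999), 39--72.

\bibitem{Z2} T.~Zaslavsky. Biased graphs. II. The three matroids. \emph{J. Combin. Theory Ser. B} 51 (1991), 46--72.

\bibitem{Z4} T.~Zaslavsky. Biased graphs IV: geometrical realizations. \emph{J. Combin. Theory Ser. B} 89 (2003), 231--297.

\end{thebibliography}
\end{document}
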